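\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{prethm}{Main theorem}
\newtheorem*{precor}{Corollary of main theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Ga}{\mathbf{G}_a}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
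\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Calabi--Yau categories: abelian factors and the first Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much of Calabi's splitting theorem holds for geometric Calabi--Yau categories. Such a category $C$ splits off an abelian variety exactly when its group of autoequivalences contains an abelian variety of the same dimension that is isotropic for the commutator. The splitting theorem always holds for $C^{\op}\otimes C$, but it fails for $C$ itself in every dimension $d\geq 3$. In these dimensions, $\dim HH^1(C)$ takes every value from $0$ to $2d$ except $2d-1$, and no other value.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex projective variety with trivial canonical bundle. By a theorem going back to Calabi \cite{cal} (see also \cite{kaw}), the Albanese map $X\to S$ becomes a product after pulling back along an isogeny $Y\to S$:
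\begin{equation}\label{calabi}
X\times_S Y\simeq X_0\times Y .
\end{equation}
This is the first step in the Beauville--Bogomolov decomposition \cite{bea}. The abelian variety $S$ accounts for all of the first Betti number, $b_1(X)=2\dim S$. This number depends only on the dg category $\Perf(X)$, since it is the dimension of
\[
HH^1(X)\simeq H^0(X,T_X)\oplus H^1(X,\cO_X).
\]

Much of the geometry of $X$ survives when $\Perf(X)$ is replaced by a Calabi--Yau category $C$ of dimension $d$. Brav and Dyckerhoff \cite{bd}, for instance, proved that the moduli space of objects $\M_C$ is symplectic of degree $2-d$. Less is known about the structure of the categories themselves. In this paper we settle the categorical form of \eqref{calabi}.

We consider Calabi--Yau categories that are connected and `geometric', that is, admissible in $\Perf(X)$ for some smooth projective variety $X$, whose canonical bundle is now arbitrary. The standard examples are components of derived categories of Fano varieties \cite{kuz}. We put
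\[
b_1(C):=\dim HH^1(C).
\]
We say that $C$ \emph{splits off an abelian variety of dimension $b$} if $C$ is linear over an abelian variety $S$ of dimension $b$, and there is an isogeny $Y\to S$ with a $\Perf(Y)$-linear equivalence
\begin{equation}\label{split}
C\otimes_{\Perf(S)}\Perf(Y)\simeq C_0\otimes\Perf(Y),
\end{equation}
where $C_0$ is a Calabi--Yau category of dimension $d-b$. The literal analogue of Calabi's theorem would assert that this is always possible with $2b=b_1(C)$.

What actually happens is governed by the identity component $A$ of the group of autoequivalences of $C$. We shall see that $A$ is an abelian variety of dimension $b_1(C)$. Families of autoequivalences in $A$ commute only up to a line bundle, and the first Chern class of this line bundle is a non-degenerate symmetric form $Q$ on $H_1(A,\QQ)$. The following statement collects Theorem \ref{splitthm}, Corollary \ref{stable} and Theorem \ref{values}.

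\begin{prethm}
Let $C$ be a connected geometric Calabi--Yau category of dimension $d$.
\begin{enumerate}
\item The category $C$ splits off an abelian variety of dimension $b$ if and only if $A$ has a $Q$-isotropic abelian subvariety of dimension $b$.
\item Calabi's theorem holds for $C^{\op}\otimes C$: this category splits off an abelian variety of dimension $\frac12 b_1(C^{\op}\otimes C)=b_1(C)$.
\item For each $d\geq 3$, the values taken by $b_1(C)$ are exactly
\[
0,\ 1,\ 2,\ \dots,\ 2d-2,\ 2d .
\]
If $b_1(C)=1$, then $C$ splits off no abelian variety of positive dimension.
\end{enumerate}
\end{prethm}

For a threefold with trivial canonical bundle, $b_1$ is $0$, $2$ or $6$. So dimension three, which is the setting of Donaldson--Thomas theory, has three further classes with no commutative member. Corollary \ref{three} describes their Hochschild cohomology, and includes the following.

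\begin{precor}
For connected geometric Calabi--Yau categories of dimension $3$, the possible values of $b_1$ are $0,1,2,3,4,6$. If $b_1=3$, the dimensions of $HH^0,\dots,HH^6$ are $1,3,3,2,3,3,1$. If $b_1=4$, they are $1,4,7,8,7,4,1$.
\end{precor}

\begin{rem}\label{related}
The closest earlier work is in the physics literature. Kreuzer and Skarke \cite{ks1,ks2} computed the spectra of Landau--Ginzburg orbifolds with discrete torsion. These spectra are bigraded, and the sum $p_{01}+p_{10}$ of two of their entries corresponds to $b_1$. Within this class of models, they showed that $p_{01}$ and $p_{10}$ are at most $d$ and different from $d-1$. For $d=3$ they found models with $\{p_{01},p_{10}\}$ equal to $\{0,1\}$, $\{0,3\}$ and $\{1,3\}$; compare also the string vacua of Ferrara and Kounnas \cite{fk}. Our examples are categorical versions of such orbifolds, and the idea of using discrete torsion is theirs. Our restrictions on $b_1$ and our splitting theorem apply to all connected geometric Calabi--Yau categories, for which neither a potential nor a bigrading is available.

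For a variety $X$, Rouquier \cite{rou} showed that $A=\Aut^0(X)\times\Pic^0(X)$. When $X$ is an abelian variety, the commutator bundle and its isotropic subvarieties were studied by Polishchuk \cite{pol}, and cohomology was described as a spinor representation by Golyshev, Lunts and Orlov \cite{glo}. Sections \ref{clifford} and \ref{splitting} extend these two ideas to categories.

We do not treat the remaining step of the Beauville--Bogomolov decomposition, which separates symplectic factors from strict Calabi--Yau factors. Nor do we claim that the category $C_0$ in \eqref{split} is again geometric; see \cite{per2} for the difficulty of passing this property to equivariant categories.
\end{rem}

The proof has three steps. First, a family of autoequivalences over a base $Z$ has a class in $HH_*(Z)\otimes\End(HH_*(C))$, whose $1$-form component is cap product with the Kodaira--Spencer class. Since $C$ is geometric, families over a curve extend over its compactification. Since $C$ is Calabi--Yau, cap product is faithful. Together these facts force $A$ to be proper.

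Next, we apply this construction to a family over $A$ itself. It makes $HH_*(C)$ a module over the Clifford algebra of $Q$. Hodge symmetry and Serre duality show that $Q$ is non-degenerate, and the restrictions on $b_1$ follow from the shape of Clifford modules.

Finally, an isotropic subvariety $B\subset A$ acts coherently on $C$ after an isogeny, so that $C$ becomes linear over the dual abelian variety. By non-degeneracy of $Q$, the rest of $A$ moves the fibres transitively, and this gives \eqref{split}.

The paper is organised as follows. Section \ref{families} sets up families of autoequivalences. Section \ref{clifford} constructs the Clifford action, and Section \ref{splitting} proves the splitting theorem. Section \ref{codes} attaches a Calabi--Yau category to a ternary code with an alternating form, and reduces its first Betti number to a count of words of weight three. Section \ref{applications} gives the examples, completes the proof of the main theorem, and draws consequences for deformations and for the moduli of objects.

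\medskip
\noindent\textbf{Conventions}

We work over $\CC$. All dg categories are small, pretriangulated and idempotent complete, and all functors and tensor products are derived. Parameter schemes are classical and quasi-projective. The dual of an abelian variety $B$ is written $\hat B$, and $\cP$ denotes a Poincar\'e bundle.

\section{Families of autoequivalences}\label{families}

This section collects the facts about Calabi--Yau categories and their autoequivalences that we need. The points used later are Lemmas \ref{frob}, \ref{deriv} and \ref{real}.

\subsection{Calabi--Yau categories}

A dg category is \textbf{geometric} if it is equivalent to an admissible subcategory of $\Perf(X)$, with $X$ smooth and projective. It is then smooth and proper. It is \textbf{connected} if $HH^0(C)=\CC$ and $HH^i(C)=0$ for $i<0$.

A smooth and proper category $C$ is \textbf{Calabi--Yau of dimension $d$} if its Serre functor $\mathsf S_C$ is isomorphic to $[d]$ in $\Fun(C,C)$. Such an isomorphism is a class $\theta\in HH_d(C)$, and cap product with it gives isomorphisms
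\begin{equation}\label{cap}
HH^i(C)\xrightarrow{\ \sim\ }HH_{d-i}(C),\qquad u\mapsto u\cap\theta .
\end{equation}
By Kaledin's degeneration theorem (see \cite{mat}), $\theta$ lifts to negative cyclic homology, so $C$ has a Calabi--Yau structure in the sense of \cite{bd}. All three properties are preserved by opposites and tensor products. For connected categories, $b_1$ is additive under tensor product by the K\"unneth formula.

\begin{lem}\label{frob}
Let $C$ be connected and Calabi--Yau of dimension $d$. Then $HH^{2d}(C)\simeq\CC$, and the cup product $HH^i(C)\otimes HH^{2d-i}(C)\to HH^{2d}(C)$ is a perfect pairing. In particular, $HH_j(C)=0$ for $|j|>d$.
\end{lem}

\begin{proof}
The category $\Fun(C,C)\simeq C^{\op}\otimes C$ is Calabi--Yau of dimension $2d$. Apply Serre duality to its object $\Id_C$, and use \eqref{cap} for the last claim.
\end{proof}

We also use the following standard facts about a finite group $H$ acting on a smooth and proper category $D$. The equivariant category $D^H$ is smooth and proper (\cite{bp}, Proposition 3.15). Its Serre functor is induced by that of $D$ (see \cite{bo}). Hence, if $D$ is Calabi--Yau and $\theta$ is $H$-invariant, then $D^H$ is Calabi--Yau of the same dimension. Lastly, by \cite{per}, Theorem 4.4,
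\begin{equation}\label{perry}
HH^*(D^H)\simeq\Big(\bigoplus_{g\in H}\Hom^*_{\Fun(D,D)}(\Id_D,g)\Big)^H,
\end{equation}
where $H$ acts by conjugation.

\subsection{The group of autoequivalences}

From here until the end of Section \ref{splitting}, $C\subset\Perf(X)$ is a connected geometric Calabi--Yau category of dimension $d$.

A \textbf{family} over a scheme $Z$ is a functor $K:C\to\Perf(Z)\otimes C$, or equivalently a $\Perf(Z)$-linear endofunctor of $\Perf(Z)\otimes C$. We call it \textbf{invertible} if this endofunctor is an equivalence.

By To\"en--Vaqui\'e (\cite{tv}, Corollary 3.24), the stack of invertible families is a $\Gm$-gerbe over a group scheme $\Aut(C)$, locally of finite type, with Lie algebra $HH^1(C)$. This has two consequences.
\begin{itemize}
\item Two invertible families with the same classifying map $Z\to\Aut(C)$ differ by a line bundle on $Z$.
\item The automorphisms of an invertible family are the invertible functions on $Z$, and there are no higher automorphisms.
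\end{itemize}
We write $A$ for the identity component of $\Aut(C)$. It is a smooth connected algebraic group of dimension $b_1(C)$, with Lie algebra $V:=HH^1(C)$.

\subsection{The class of a family}

By functoriality and the K\"unneth formula, a family $K$ over $Z$ defines an element of total degree zero
\[
[K]\in HH_*(Z)\otimes\End(HH_*(C)).
\]
This construction commutes with pullback in $Z$ and takes composition of families to the product. For a line bundle $L$ on $Z$ it satisfies $[L\otimes K]=\ch(L)[K]$. For smooth $Z$ we identify $HH_i(Z)$ with $\bigoplus_{p-q=i}H^q(Z,\Omega^p_Z)$ by the Hochschild--Kostant--Rosenberg theorem.

\begin{lem}\label{deriv}
Let $K$ be a family over a smooth scheme $Z$, with $K_z\simeq\Id_C$ at a point $z$. Let $\zeta\in T_zZ$ have Kodaira--Spencer class $\xi\in HH^1(C)$. Then the component of $[K]$ in $H^0(Z,\Omega^1_Z)\otimes\End(HH_*(C))$, evaluated on $\zeta$, is cap product with $\xi$, up to sign.
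\end{lem}

\begin{proof}
Pull back along $\zeta:\operatorname{Spec}\CC[\epsilon]\to Z$. The operator in question becomes the coefficient of the generator $d\epsilon$ of $HH_1(\CC[\epsilon])$, which is represented by the chain $1[\epsilon]$.

Represent $\xi$ by a normalised Hochschild cocycle $(\xi_0,\xi_1,\dots)$. The pulled back family is the $A_\infty$-functor that twists an object $E$ by $\epsilon\xi_0(E)$ and has components $\Id+\epsilon\xi_1,\ \epsilon\xi_2,\dots$. It sends a chain $a_0[a_1|\cdots|a_n]$ to itself plus the terms in which one cyclically consecutive run of entries, possibly empty, is replaced by its image under $\epsilon\xi$.

The K\"unneth decomposition is computed by the Alexander--Whitney map. The component of this map along $1[\epsilon]$ keeps only the terms with $\epsilon$ in the first slot after $a_0$, and multiplies that entry into $a_0$. The result is
\[
\sum_{j\geq 0}\pm\, a_0\,\xi_j(a_1,\dots,a_j)\,[a_{j+1}|\cdots|a_n],
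\]
which is the cap product.
\end{proof}

For smooth projective $Z$ we further identify $HH_*(Z)$ with $H^*(Z,\CC)$, normalised so that Chern characters are rational.

\begin{lem}\label{real}
The space $HH_*(C)$ has a real structure with the following properties.
\begin{enumerate}
\item $\overline{HH_j(C)}=HH_{-j}(C)$ for all $j$.
\item The class $\ch(E)\in HH_0(C)$ of every object $E$ is real.
\item The class $[K]$ of every family over an abelian variety is real.
\end{enumerate}
\end{lem}

\begin{proof}
Multiply the Hochschild--Kostant--Rosenberg isomorphism by the square root of the Todd class. Then the map on Hochschild homology induced by a Fourier--Mukai functor between smooth projective varieties becomes the cohomological Fourier--Mukai transform (\cite{ms}, Theorem 1.2). This transform is defined over $\QQ$.

The space $HH_*(C)$ is the image in $HH_*(X)\simeq H^*(X,\CC)$ of the map induced by the projection functor onto $C$. It is therefore stable under complex conjugation, which exchanges $H^{p,q}$ and $H^{q,p}$. This gives (1). For (2) and (3), apply the same theorem to the functors $\Perf(\mathrm{pt})\to\Perf(X)$ and $\Perf(X)\to C\to\Perf(Z\times X)$ defined by $E$ and $K$, noting that an abelian variety $Z$ has trivial Todd class.
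\end{proof}

\section{The Clifford action on Hochschild homology}\label{clifford}

In this section we construct the form $Q$, prove that it is non-degenerate, and deduce the restrictions on $b_1$.

\subsection{The commutator form}

\begin{prop}\label{abelian}
The group $A$ is an abelian variety.
\end{prop}

\begin{proof}
If not, Chevalley's theorem gives a subgroup $Z\subset A$ isomorphic to $\Ga$ or $\Gm$. The Brauer group of $Z$ vanishes, so the inclusion classifies an invertible family $K$. The composite $\Perf(X)\to C\to\Perf(Z\times X)$ has a kernel, which is a bounded coherent complex on $X\times Z\times X$. Extend this complex to $X\times\PP^1\times X$. Restricting the resulting functor to $C$ and projecting its values to $\Perf(\PP^1)\otimes C$, we obtain a family over $\PP^1$ that extends $K$.

Since $H^0(\PP^1,\Omega^1)=0$, Lemma \ref{deriv} gives $\xi\cap\theta=0$ for all $\xi$ in the line $\operatorname{Lie}(Z)\subset V$. This contradicts \eqref{cap}.
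\end{proof}

The class in $H^2(A,\Gm)$ of the gerbe of invertible families is torsion, so it comes from $H^2(A,\mu_m)$ for some $m\geq1$. Multiplication by $m$ on $A$ acts on $H^2(A,\mu_m)$ as $m^2=0$. We may therefore fix an invertible family $U$ over $A$ whose classifying map is multiplication by $m$.

For $a\in A$, choose an autoequivalence $\Phi_a$ representing $a$. Since $A$ is commutative,
\[
L_{a,a'}:=\Hom(\Phi_{a'}\Phi_a,\ \Phi_a\Phi_{a'})
\]
is a line. Scalar automorphisms of $\Phi_a$ and $\Phi_{a'}$ act trivially on it. Carrying out this construction with \'etale local families therefore defines a line bundle $L$ on $A\times A$, the \textbf{commutator bundle}. It is trivial on both axes. So it is the pullback of $\cP$ along a homomorphism
\[
\varphi:A\to\hat A,
\]
and it is determined by its class $c_1(L)\in H^1(A,\QQ)\otimes H^1(A,\QQ)$.

\begin{defi}
The \textbf{commutator form} $Q$ is the bilinear form on $H_1(A,\QQ)$ given by $-c_1(L)$. An abelian subvariety $B\subset A$ is \textbf{isotropic} if $Q$ vanishes on $H_1(B,\QQ)$, or equivalently if $L$ is trivial on $B\times B$.
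\end{defi}

\subsection{Non-degeneracy}

Write $[U]=1+\kappa+\cdots$, where $\kappa\in H^1(A,\CC)\otimes\End(HH_*(C))$ and the omitted terms have higher cohomological degree on $A$. The constant term is $1$ because $U_0\simeq\Id_C$. Contraction with $\kappa/m$ defines a linear map
\[
\gamma:H_1(A,\CC)=V\oplus\overline V\longrightarrow\End(HH_*(C)).
\]
Here $V$ is identified with the annihilator of $H^{0,1}(A)$. Since $[U]$ has total degree zero, $\gamma(V)$ lowers the Hochschild degree by one and $\gamma(\overline V)$ raises it by one. By Lemma \ref{real}, $\gamma$ is real. By Lemma \ref{deriv}, for $\xi\in V$ the operator $\gamma(\xi)$ is cap product with $\xi$, up to a non-zero constant.

\begin{thm}\label{cliff}
The form $Q$ is symmetric and non-degenerate, and
\begin{equation}\label{rel}
\gamma(x)\gamma(y)+\gamma(y)\gamma(x)=Q(x,y)\Id\qquad\text{for all }x,y\in H_1(A,\CC).
\end{equation}
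In particular, $\varphi$ is an isogeny.
\end{thm}

\begin{proof}
Let $U_1$ and $U_2$ be the two pullbacks of $U$ to $A\times A$. By the definition of $L$,
\[
U_1U_2\simeq (m\times m)^*L\otimes U_2U_1 .
\]
Take classes of both sides and compare the components along $H^1(A)\otimes H^1(A)$. This gives $\kappa_1\kappa_2-\kappa_2\kappa_1=m^2c_1(L)$.

Let $x_i$ be a basis of $H_1(A,\CC)$, and let $e_i$ and $e_i'$ be the dual bases on the two factors. The classes $e_i,e_i'$ and the operators $\gamma(x_i)$ are odd, so
\[
\kappa_1\kappa_2-\kappa_2\kappa_1=-m^2\sum_{i,j}e_ie'_j\otimes\big(\gamma(x_i)\gamma(x_j)+\gamma(x_j)\gamma(x_i)\big).
\]
This proves \eqref{rel}. As $HH_*(C)\neq0$, it follows that $Q$ is symmetric. It also follows, for degree reasons, that $Q$ vanishes on $V$ and on $\overline V$.

It remains to show that $Q$ pairs $V$ and $\overline V$ perfectly. Let $0\neq\xi\in V$ and put $w=\gamma(\xi)\theta\in HH_{d-1}(C)$. By \eqref{cap}, $w\neq0$. Its conjugate lies in $HH_{1-d}(C)$, so $\overline w=u\cap\theta$ for a non-zero $u\in HH^{2d-1}(C)$. By Lemma \ref{frob}, there is an $\eta\in V$ with $\eta\cup u\neq0$. Then $\gamma(\eta)\overline w\neq0$, and conjugating gives $\gamma(\overline\eta)w\neq0$. On the other hand, $\gamma(\overline\eta)\theta$ lies in $HH_{d+1}(C)=0$. Applying \eqref{rel} to $\theta$, we find
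\[
Q(\xi,\overline\eta)\,\theta=\gamma(\overline\eta)\gamma(\xi)\theta=\gamma(\overline\eta)w\neq0 .\qedhere
\]
\end{proof}

\begin{cor}\label{poincare}
Put $q=b_1(C)$. Then
\[
\sum_i\dim HH^i(C)\,t^i=(1+t)^q\,R(t),
\]
where $R$ is a palindromic polynomial of degree $2d-q$ with non-negative integer coefficients, constant term $1$ and no linear term. In particular, $q\leq 2d$ and $q\neq 2d-1$.
\end{cor}

\begin{proof}
The subspaces $V$ and $\overline V$ are isotropic and dual to each other. So the Clifford algebra of $Q$ is $\End(\bigwedge V)$, and for every Clifford module $N$ the multiplication map
\[
\textstyle\bigwedge V\otimes N^{\overline V}\longrightarrow N
\]
is an isomorphism, where $N^{\overline V}$ is the subspace killed by $\overline V$. For $N=HH_*(C)$ this subspace is graded. Transport the grading by \eqref{cap} and let $R$ be the Poincar\'e polynomial of $N^{\overline V}$. This gives the formula.

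By Lemma \ref{frob}, the left-hand side is palindromic of degree $2d$, and it begins with $1+qt$. The stated properties of $R$ follow. A polynomial with no linear term cannot have degree one, so $q\neq 2d-1$.
\end{proof}

\section{Splitting off abelian varieties}\label{splitting}

In this section we prove the first two parts of the main theorem. All coherence problems below concern invertible families over abelian varieties, whose automorphisms are constants. They can therefore be checked at the origin.

\subsection{Isotropic subvarieties act}

\begin{lem}\label{acts}
Let $K$ be an invertible family over an abelian variety $B$, classified by a homomorphism $B\to A$ with isotropic image. After tensoring by a line bundle on $B$, the family $K$ extends to an action of $B$ on $C$. Consequently $C$ is linear over $S=\hat B$, in such a way that $K$ is given by tensoring with the Poincar\'e bundle.
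\end{lem}

\begin{proof}
Let $\mu:B\times B\to B$ be addition, and fix an isomorphism $K_0\simeq\Id_C$. The families $K_1K_2$ and $\mu^*K$ have the same classifying map. So
\[
K_1K_2\simeq N\otimes\mu^*K
\]
for a line bundle $N$ on $B\times B$, which is trivial on both axes. If $\sigma$ exchanges the two factors, then $N\otimes\sigma^*N^{-1}$ is the pullback of $L$, which is trivial by assumption. Thus $N$ corresponds to a symmetric homomorphism $B\to\hat B$. Every such homomorphism comes from a line bundle $M$ on $B$ (\cite{bl}, \S2.5), which means that
\[
N\simeq\mu^*M\otimes M_1^{-1}\otimes M_2^{-1}.
\]
Replacing $K$ by $M\otimes K$, we obtain an isomorphism $K_1K_2\simeq\mu^*K$. We scale it to be the canonical one at $(0,0)$.

The failure of this isomorphism to be associative is an invertible function on $B^3$. This function is constant and equals $1$ at the origin. The same argument gives unitality. Invertible families have no higher automorphisms, so there are no further conditions, and $B$ acts on $C$.

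An action of $B$ makes $C$ a module over $\Perf(B)$ with the convolution product, a complex $F$ acting by $R\Gamma(B,F\otimes K(-))$. The Fourier--Mukai transform \cite{muk} is a monoidal equivalence from this category to $\Perf(\hat B)$ with the tensor product, and it takes the family of skyscraper sheaves to the Poincar\'e bundle. This gives the last claim.
\end{proof}

\subsection{The splitting theorem}

\begin{thm}\label{splitthm}
The category $C$ splits off an abelian variety of dimension $b$ if and only if $A$ has an isotropic abelian subvariety of dimension $b$. In this case $2b\leq b_1(C)$.
\end{thm}

\begin{proof}
The inequality follows from the non-degeneracy of $Q$.

Let $B\subset A$ be isotropic of dimension $b$. Apply Lemma \ref{acts} to the restriction of $U$ to $B$, whose classifying map $f:B\to A$ has finite kernel. We obtain an action $K$ of $B$ and a linear structure over $S=\hat B$.

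\emph{Step 1: the isogeny.} The homomorphism $\hat f\circ\varphi:A\to S$ is surjective, because $\varphi$ is an isogeny and $f$ has finite kernel. By Poincar\'e reducibility, it restricts to an isogeny on some abelian subvariety $Y\subset A$. Let $K'$ be the restriction of $U$ to $Y$, and let $p:Y\to S$ be the isogeny $m\,\hat f\circ\varphi|_Y$. By the definition of $\varphi$, there is an isomorphism of families over $Y\times B$,
\begin{equation}\label{commute}
K'_y\,K_v\simeq\cP_{p(y),v}\otimes K_v\,K'_y\qquad(y\in Y,\ v\in B).
\end{equation}
We scale it to be the canonical one along $Y\times\{0\}$.

\emph{Step 2: the product structure.} The Poincar\'e bundle is multiplicative in $v$. So there are two $\Perf(Y)$-linear actions of $B$ on $\Perf(Y)\otimes C$, given by $K_v$ and by $\cP_{p(y),v}\otimes K_v$. The failure of \eqref{commute} to be compatible with addition in $B$ is an invertible function on $Y\times B\times B$. It is constant and equals $1$ along $Y\times\{(0,0)\}$. Hence $K'$ is a $B$-equivariant equivalence from the first action to the second.

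By the Fourier--Mukai transform, each action defines a category linear over $S\times Y$. The first is the pullback of $C$ along $(s,y)\mapsto s$. Since $\cP_{s,v}\otimes\cP_{p(y),v}\simeq\cP_{s+p(y),v}$, the second is the pullback of $C$ along $(s,y)\mapsto s-p(y)$. Restrict the equivalence between them to $\{0\}\times Y$. Writing $C_0$ for the fibre of $C$ over $0\in S$, we obtain a $\Perf(Y)$-linear equivalence
\[
C_0\otimes\Perf(Y)\simeq C\otimes_{\Perf(S)}\Perf(Y)=:C',
\]
where the base change is along the isogeny $\pi=-p$.

\emph{Step 3: the fibre is Calabi--Yau.} The category $C'$ consists of the modules in $C$ over the algebra $\pi_*\cO_Y$. Under the Fourier--Mukai transform this is the group algebra of the finite group $H=\ker(\hat\pi)\subset B$, so $C'\simeq C^H$. The group $B$ acts trivially on $HH_*(C)$, because the component of $[K]$ along $H^0(B,\cO_B)$ is constant. Thus $\theta$ is $H$-invariant, and $C'$ is smooth, proper and Calabi--Yau of dimension $d$.

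The category $C_0$ is a retract of $C'$, by pulling back to $Y$ and restricting to a point. It is therefore smooth and proper. The isomorphism $\mathsf S_{C'}\simeq[d]$ reads
\[
\mathsf S_{C_0}\boxtimes\cO_\Delta[b]\simeq\Id_{C_0}\boxtimes\,\cO_\Delta[d]
\]
in $\Fun(C_0,C_0)\otimes\Perf(Y\times Y)$. Push forward to the first copy of $Y$ and restrict to a point. This sends $\cO_\Delta$ to $\CC$, and so gives $\mathsf S_{C_0}\simeq[d-b]$.

\emph{Step 4: the converse.} Suppose that \eqref{split} holds for an isogeny $\pi:Y\to S$. Tensoring with line bundles defines a homomorphism $\Pic^0(S)\to A$. Its image is isotropic, since tensor products of line bundles commute. It remains to show that its derivative $H^1(S,\cO_S)\to HH^1(C)$ is injective.

If $u$ is in the kernel, then $\pi^*u$ acts by zero on $\pi^*E$ for every $E\in C$. Every object $F$ of the base change is a summand of $\pi^*\pi_*F$, so $\pi^*u$ acts by zero on $F$ as well. Take $F=F_0\boxtimes\cO_Y$ with $F_0\neq0$. Then $\mathrm{id}_{F_0}\otimes\pi^*u=0$, and hence $u=0$.
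\end{proof}

For $C=\Perf(X)$ with $X$ of trivial canonical bundle, the subvariety $\Pic^0(X)\subset A$ is isotropic of half the dimension, and we recover the categorical form of \eqref{calabi}. In general there is no such distinguished subvariety. One appears, however, after multiplying by the opposite category.

\begin{cor}\label{stable}
The category $C^{\op}\otimes C$ splits off an abelian variety of dimension $b_1(C)=\frac12b_1(C^{\op}\otimes C)$.
\end{cor}

\begin{proof}
Identify $C^{\op}\otimes C$ with $\Fun(C,C)$, and consider the invertible family $F\mapsto U_a\,F\,U_a^{-1}$ over $A$. Its classifying map is a homomorphism $A\to\Aut(C^{\op}\otimes C)$. The derivative takes values in $HH^1(C^{\op})\oplus HH^1(C)$, and its second component is multiplication by $m$. So the homomorphism has finite kernel.

The families $U_1U_2$ and $U_2U_1$ differ by a line bundle, and this line bundle cancels under conjugation. The image of $A$ is therefore isotropic, and Theorem \ref{splitthm} applies.
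\end{proof}

\section{Calabi--Yau categories from ternary codes}\label{codes}

In this section we construct the categories used in our examples. They are orbifolds with discrete torsion, as in \cite{ks1,ks2}, of the category attached to a Fermat cubic.

\subsection{The construction}

Let $d\geq3$ and $n=3d$, and let $D$ be the dg category of graded matrix factorisations of
\[
W=x_1^3+\cdots+x_n^3 .
\]
By Orlov's theorem \cite{orl}, $D$ is the orthogonal of $\cO,\dots,\cO(n-4)$ in $\Perf(Z)$, where $Z\subset\PP^{n-1}$ is the cubic $W=0$. This identification is compatible with the linear symmetries of $W$. The category $D$ is Calabi--Yau of dimension $d$ (\cite{kuz}, Corollary 4.1).

Fix a primitive cube root of unity $\omega$, and let $h\in\FF_3^n$ act by $x_i\mapsto\omega^{h_i}x_i$. We write $g\cdot h=\sum g_ih_i$. The support of $g$ is denoted $s(g)$, and the indicator vector of a subset $I\subset\{1,\dots,n\}$ is denoted $1_I$. Put $J=(1,\dots,1)$.

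\begin{defi}
A \textbf{twisted code} is a pair $(G,\beta)$ consisting of a subspace $G\subset\FF_3^n$ and an alternating form $\beta:G\times G\to\FF_3$, such that $J\in G$ and
\[
J\cdot h=\beta(J,h)=0\qquad\text{for all }h\in G.
\]
\end{defi}

Given a twisted code, choose a complement $H$ to $\langle J\rangle$ in $G$. The group $H$ acts on $D$. We multiply the composition isomorphisms of this action by the $2$-cocycle $\alpha(g,h)=\omega^{-\beta(g,h)}$, whose commutator is $\alpha(g,h)/\alpha(h,g)=\omega^{\beta(g,h)}$. We define
\[
C(G,\beta):=D^{H}
\]
to be the equivariant category for the twisted action.

\subsection{Hochschild cohomology}

\begin{prop}\label{basis}
The category $C(G,\beta)$ is connected, geometric and Calabi--Yau of dimension $d$. Its Hochschild cohomology has a basis indexed by the pairs $(g,I)$, with $g\in G$ and $I\subset\{1,\dots,n\}\setminus s(g)$, such that
\begin{equation}\label{invariance}
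(1_I-1_{s(g)})\cdot h=\beta(g,h)\qquad\text{for all }h\in G .
\end{equation}
The element indexed by $(g,I)$ has degree $\frac13\big(|s(g)|+2|I|\big)$.
\end{prop}

\begin{proof}
Let $\tilde H$ be the central extension of $H$ by $\mu_3$ defined by $\alpha$. Then $C(G,\beta)$ is a direct factor of $D^{\tilde H}$, where $\tilde H$ acts through the untwisted action of $H$. The category $D^{\tilde H}$ is admissible in $\Perf([Z/\tilde H])$, since invariant semiorthogonal decompositions descend to equivariant categories \cite{ela}. Perfect complexes on a smooth proper Deligne--Mumford stack in characteristic zero form a geometric category \cite{bls}. So $C(G,\beta)$ is geometric.

We compute Hochschild cohomology from \eqref{perry}. For the untwisted action, the summands are given by the formula of Ballard, Favero and Katzarkov (\cite{bfk}, Theorem 1.2 and its proof), which for $W$ reads as follows. The kernel of the functor $g_0\in H$ is the sum of the Koszul factorisations of the graphs of the three elements $g\in g_0+\langle J\rangle$. Morphisms from the diagonal to the graph of $g$ form a tensor product over the variables. A variable fixed by $g$ contributes its Jacobian ring $\CC[x_i]/(x_i^2)$. A variable moved by $g$ contributes one odd generator $\partial_i$, which transforms as $\partial/\partial x_i$. Thus $\Hom^*(\Id_D,g_0)$ has the basis
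\[
\prod_{i\in I}x_i\prod_{i\in s(g)}\partial_i,\qquad g\in g_0+\langle J\rangle,\quad I\cap s(g)=\emptyset,\quad |I|-|s(g)|=3u\ \text{ with } u\in\mathbf Z,
\]
and this element has degree $|s(g)|+2u=\frac13(|s(g)|+2|I|)$. An element $h\in H$ multiplies it by $\omega$ to the power $(1_I-1_{s(g)})\cdot h$.

Twisting by $\alpha$ does not change the functors $g_0$. It multiplies the conjugation action of $h$ on the summand of $g_0$ by the commutator $\omega^{\pm\beta(g,h)}$. The sign depends on conventions and is absorbed by the substitution $g\mapsto-g$, which preserves supports. So invariance under $H$ is condition \eqref{invariance} for $h\in H$. The divisibility of $|I|-|s(g)|$ by $3$ is the same condition for $h=J$. This gives the stated basis. All degrees are non-negative and only $(0,\emptyset)$ has degree zero, so $C(G,\beta)$ is connected.

Taking $G=\langle J\rangle$ shows that $D$ is connected and that $HH^{2d}(D)$ is spanned by $x_1\cdots x_n$. This class is invariant under every $h$ with $J\cdot h=0$. Serre duality in $\Fun(D,D)$ gives an equivariant isomorphism
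\[
HH^{2d}(D)^*\simeq\Hom(\Id_D,\mathsf S_D^2[-2d])\simeq\Hom(\Id_D,\mathsf S_D[-d])^{\otimes2}.
\]
Hence the character by which $H$ acts on the Calabi--Yau class of $D$ has trivial square. Since $H$ has odd order, this character is trivial. The twist by $\alpha$ does not affect it, so $C(G,\beta)$ is Calabi--Yau of dimension $d$.
\end{proof}

\begin{cor}\label{count}
The number $b_1(C(G,\beta))$ equals the number of pairs $(T,\varepsilon)$, where $T$ is a three-element subset with $1_T\in G$ and $\varepsilon=\pm1$, such that
\begin{equation}\label{triple}
\beta(1_T,h)=\varepsilon\,(1_T\cdot h)\qquad\text{for all }h\in G .
\end{equation}
\end{cor}

\begin{proof}
Degree one means $|s(g)|+2|I|=3$. Since $J\cdot g=0$, no element of $G$ has weight one, and those of weight three have the form $\pm1_T$. So $I=\emptyset$ and $g=-\varepsilon1_T$ for some $(T,\varepsilon)$, and \eqref{invariance} becomes \eqref{triple}.
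\end{proof}

\section{Applications and examples}\label{applications}

\subsection{The possible first Betti numbers}

Three twisted codes are enough to complete the proof of the main theorem.

\begin{ex}\label{ex1}
For any $d\geq3$, let $G$ have the basis
\[
J,\qquad r=(1,1,1,0,0,0,0,\dots,0),\qquad \delta=(1,0,0,1,-1,-1,0,\dots,0),
\]
and put $\beta(r,\delta)=1$, with $J$ in the radical of $\beta$. This is a twisted code.

Consider an element $xJ+yr+z\delta$. Suppose first that $z\neq0$. Then one of its first three coordinates is non-zero. If $x=0$, the next three are non-zero too, and if $x\neq0$, the last $n-6\geq3$ are. So its weight is at least four. If $z=0$ and $x\neq0$, its weight is at least $n-3\geq6$. Hence $\pm r$ are the only words of weight three.

We have $r\cdot J=r\cdot r=0$ and $r\cdot\delta=1$, so $r$ satisfies \eqref{triple} for $\varepsilon=1$ and not for $\varepsilon=-1$. We obtain a category $C_{1,d}$ of dimension $d$ with $b_1=1$.
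\end{ex}

For the next two examples, take $d=3$ and arrange the nine coordinates in a $3\times3$ grid. Let $r_1,r_2,r_3$ and $c_1,c_2,c_3$ be the indicator vectors of its rows and columns. The only linear relation between them is $\sum r_i=\sum c_j$, both sides being $J$, and
\[
r_i\cdot r_j=c_i\cdot c_j=0,\qquad r_i\cdot c_j=1 .
\]
Their span consists of the functions $(i,j)\mapsto x_i+y_j$. We claim that its only words of weight three are the $\pm r_i$ and $\pm c_j$. If $y$ is constant, the support is a union of rows. If $y$ takes three values, the weight is six. If $y$ takes two values, every row has a non-zero entry. Weight three then forces $-x_i$ to be the repeated value of $y$ for each $i$, which gives a multiple of a column.

\begin{ex}\label{ex4}
Let $G=\langle r_1,r_2,r_3,c_1\rangle$, with $\beta(r_i,r_j)=0$ and $\beta(r_i,c_1)=1$. Then $\beta(J,c_1)=3=0$, so this is a twisted code. Each row satisfies \eqref{triple} with $\varepsilon=1$, and $c_1$ satisfies it with $\varepsilon=-1$. The opposite signs fail, and the other two columns are not in $G$. We obtain a category $C_{4,3}$ of dimension $3$ with $b_1=4$.
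\end{ex}

\begin{ex}\label{ex3}
Let $G$ be spanned by all rows and columns, and put
\[
\beta(r_i,r_j)=0,\qquad\beta(r_i,c_j)=1,\qquad\beta(c_i,c_j)=i-j .
\]
Both $\sum r_i$ and $\sum c_j$ pair to zero with every generator. So $\beta$ is well defined and $(G,\beta)$ is a twisted code. Each row satisfies \eqref{triple} with $\varepsilon=1$ only. No column satisfies it, because $\beta(c_i,c_j)\neq0$ while $c_i\cdot c_j=0$ for $i\neq j$. We obtain a category $C_{3,3}$ of dimension $3$ with $b_1=3$.
\end{ex}

\begin{thm}\label{values}
Let $d\geq3$. There is a connected geometric Calabi--Yau category of dimension $d$ with $b_1=q$ if and only if $0\leq q\leq2d$ and $q\neq2d-1$. A category with $b_1=1$ splits off no abelian variety of positive dimension.
\end{thm}

\begin{proof}
The conditions on $q$ are necessary by Corollary \ref{poincare}. To see that they are sufficient, let $E$ be an elliptic curve. For $e\geq2$, let $X_e\subset\PP^{e+1}$ be a smooth hypersurface of degree $e+2$, so that $b_1(X_e)=0$. Since $b_1$ is additive, the following categories realise all the required values.
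\[
\begin{array}{l|l}
q & \text{category}\\ \hline
2k,\quad 0\leq k\leq d-2 & \Perf(X_{d-k}\times E^k)\\
2k+1,\quad 0\leq k\leq d-3 & C_{1,d-k}\otimes\Perf(E^k)\\
2d-3 & C_{3,3}\otimes\Perf(E^{d-3})\\
2d-2 & C_{4,3}\otimes\Perf(E^{d-3})\\
2d & \Perf(E^d)
\end{array}
\]
The last claim is the inequality $2b\leq b_1$ of Theorem \ref{splitthm}.
\end{proof}

\begin{cor}\label{three}
For a connected geometric Calabi--Yau category of dimension $3$, the polynomial $\sum_i\dim HH^i\,t^i$ has one of the following forms, with $u$ and $v$ non-negative integers. Each of the six values of $b_1$ occurs.
\[
\begin{array}{c|l}
b_1 & \sum_i\dim HH^i\,t^i\\ \hline
0 & 1+ut^2+vt^3+ut^4+t^6\\
1 & (1+t)(1+ut^2+ut^3+t^5)\\
2 & (1+t)^2(1+ut^2+t^4)\\
3 & (1+t)^3(1+t^3)\\
4 & (1+t)^4(1+t^2)\\
6 & (1+t)^6
\end{array}
\]
\end{cor}

\begin{proof}
Combine Corollary \ref{poincare} with Theorem \ref{values}.
\end{proof}

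\subsection{Deformations and the moduli of objects}

A category with odd $b_1$ cannot be made commutative by adding commutative factors and deforming.

\begin{cor}
Let $C$ be a connected geometric Calabi--Yau category with $b_1(C)$ odd, and let $Z$ and $Z'$ be smooth projective varieties with trivial canonical bundle. Then $C\otimes\Perf(Z)$ and $\Perf(Z')$ are not fibres of a smooth and proper family of dg categories over a connected base.
\end{cor}

\begin{proof}
In such a family, Hochschild homology is locally free and commutes with base change \cite{mat}. For a connected Calabi--Yau category, $d$ is the top degree of $HH_*$ and $b_1=\dim HH_{d-1}$. The two categories would therefore have the same $b_1$. But $b_1(C)+b_1(Z)$ is odd and $b_1(Z')$ is even.
\end{proof}

Finally, the commutator form constrains the symplectic geometry of $\M_C$. By \cite{bd}, the tangent complex of $\M_C$ at an object $E$ is $R\Hom(E,E)[1]$, and the symplectic form is the Serre pairing. The infinitesimal action of $A$ at $E$ is the map
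\[
\rho_E:HH^1(C)\to\Ext^1(E,E),\qquad\xi\mapsto\xi_E .
\]
Contracting it with the symplectic form gives the transposed map $\Ext^{d-1}(E,E)\to HH^1(C)^*$. For $d=3$, this is a cosection of the obstruction space.

\begin{cor}
Let $C$ be a connected geometric Calabi--Yau category, and let $E$ be an object with $\ch(E)\neq0$. Then $\rho_E$ and its transpose have rank at least $\frac12b_1(C)$. In particular, if $d=3$ and $b_1(C)=1$, the cosection is surjective at every such point of $\M_C$.
\end{cor}

\begin{proof}
The class $\ch(E)$ is represented by the chain $\mathrm{id}_E$, so $\xi\cap\ch(E)$ is represented by $\xi_E$. Thus $\gamma(\xi)\ch(E)=0$ for $\xi\in\ker\rho_E$. Since $\gamma$ and $\ch(E)$ are real, also $\gamma(\overline\xi)\ch(E)=0$. By \eqref{rel}, the subspace $\ker\rho_E\oplus\overline{\ker\rho_E}$ of $H_1(A,\CC)$ is isotropic. As $Q$ is non-degenerate, $\dim\ker\rho_E\leq\frac12b_1(C)$.
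\end{proof}

\begin{thebibliography}{99}

\bibitem{bfk} M.~Ballard, D.~Favero and L.~Katzarkov. A category of kernels for equivariant factorizations and its implications for Hodge theory. \emph{Publ. Math. IH\'ES} 120, 2014. arXiv:1105.3177.

\bibitem{bp} A.~Bayer and A.~Perry. Kuznetsov's Fano threefold conjecture via K3 categories and enhanced group actions. \emph{J. Reine Angew. Math.} 800, 2023.

\bibitem{bea} A.~Beauville. Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle. \emph{J. Differential Geom.} 18, 1983.

\bibitem{bo} T.~Beckmann and G.~Oberdieck. On equivariant derived categories. \emph{Eur. J. Math.} 9, 2023.

\bibitem{bls} D.~Bergh, V.~Lunts and O.~Schn\"urer. Geometricity for derived categories of algebraic stacks. \emph{Selecta Math.} 22, 2016.

\bibitem{bl} C.~Birkenhake and H.~Lange. \emph{Complex Abelian Varieties}, second edition. Springer, 2004.

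\bibitem{bd} C.~Brav and T.~Dyckerhoff. Relative Calabi--Yau structures II: shifted Lagrangians in the moduli of objects. \emph{Selecta Math.} 27, 2021.

\bibitem{cal} E.~Calabi. On K\"ahler manifolds with vanishing canonical class. In \emph{Algebraic Geometry and Topology: A Symposium in Honor of S.~Lefschetz}. Princeton University Press, 1957.

\bibitem{ela} A.~Elagin. Descent theory for semiorthogonal decompositions. \emph{Sb. Math.} 203, 2012.

\bibitem{fk} S.~Ferrara and C.~Kounnas. Extended supersymmetry in four-dimensional type II strings. \emph{Nuclear Phys. B} 328, 1989.

\bibitem{glo} V.~Golyshev, V.~Lunts and D.~Orlov. Mirror symmetry for abelian varieties. \emph{J. Algebraic Geom.} 10, 2001.

\bibitem{kaw} Y.~Kawamata. Minimal models and the Kodaira dimension of algebraic fiber spaces. \emph{J. Reine Angew. Math.} 363, 1985.

\bibitem{ks1} M.~Kreuzer and H.~Skarke. ADE string vacua with discrete torsion. \emph{Phys. Lett. B} 318, 1993. arXiv:hep-th/9307145.

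\bibitem{ks2} M.~Kreuzer and H.~Skarke. Landau--Ginzburg orbifolds with discrete torsion. arXiv:hep-th/9412033.

\bibitem{kuz} A.~Kuznetsov. Calabi--Yau and fractional Calabi--Yau categories. \emph{J. Reine Angew. Math.} 753, 2019. arXiv:1509.07657.

\bibitem{ms} E.~Macr\`i and P.~Stellari. Infinitesimal derived Torelli theorem for K3 surfaces. \emph{Int. Math. Res. Not.}, 2009.

\bibitem{mat} A.~Mathew. Kaledin's degeneration theorem and topological Hochschild homology. \emph{Geom. Topol.} 24, 2020.

\bibitem{muk} S.~Mukai. Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves. \emph{Nagoya Math. J.} 81, 1981.

\bibitem{orl} D.~Orlov. Derived categories of coherent sheaves and triangulated categories of singularities. In \emph{Algebra, Arithmetic, and Geometry}, Progr. Math. 270. Birkh\"auser, 2009.

\bibitem{per} A.~Perry. Hochschild cohomology and group actions. \emph{Math. Z.} 297, 2021. arXiv:1807.09268.

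\bibitem{per2} A.~Perry. The semiregularity theorem for equivariant noncommutative varieties. arXiv:2604.00511.

\bibitem{pol} A.~Polishchuk. Symplectic biextensions and a generalization of the Fourier--Mukai transform. \emph{Math. Res. Lett.} 3, 1996.

\bibitem{rou} R.~Rouquier. Automorphismes, graduations et cat\'egories triangul\'ees. \emph{J. Inst. Math. Jussieu} 10, 2011.

\bibitem{tv} B.~To\"en and M.~Vaqui\'e. Moduli of objects in dg-categories. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 40, 2007.

\end{thebibliography}

\end{document}
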